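\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}

\title{Turing-kernels for weighted independent set in bull-free graphs: size and adaptivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deciding whether a bull-free graph has a stable set of weight at least $k$ is known to admit a Turing-kernel with $O(k^2)$ vertices. We reduce the problem to the unweighted one in triangle-free graphs, with a parameter linear in $k$. This yields a Turing-kernel whose queries have $O(k^2/\log k)$ vertices and $O(k^3)$ bits and are asked in $\lceil\log_2 k\rceil$ rounds, and an algorithm running in time $2^{O(k\log k)}n^{O(1)}$. We then prove two lower bounds, assuming NP $\not\subseteq$ coNP/poly. First, the problem has no non-adaptive Turing-kernel of any polynomial size, which answers a question of Thomass\'e, Trotignon and Vu\v{s}kovi\'c. Second, the exponent~$3$ is optimal for the triangle-free instances: they cannot be compressed to $O(k^{3-\varepsilon})$ bits, or even to polynomially many non-adaptive queries of that size. As a byproduct, no WK[1]-hard problem in NP has a non-adaptive polynomial Turing-kernel under the same assumption.
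\end{abstract}

\section{Introduction}

Graphs are finite and have no loops or parallel edges. The \emph{bull} is obtained from a triangle by attaching pendant edges to two of its vertices, and a graph is \emph{bull-free} if no induced subgraph is a bull. A \emph{stable} (or \emph{independent}) set is a set of pairwise non-adjacent vertices, and $\alpha(G)$ is the largest size of a stable set of $G$, or its largest weight when $G$ is weighted. We write $[n]=\{1,\dots,n\}$. We study the following problem in bull-free graphs.

\medskip
\noindent{\sc weighted independent set}\\
\emph{Instance:} A graph $G$ with non-negative integer weights on its vertices, and an integer $k\ge2$.\\
\emph{Parameter:} $k$\\
\emph{Problem:} Is $\alpha(G)\ge k$?
\medskip

A \emph{Turing-kernel} solves a parameterized problem in time polynomial in the input length and $k$, using an oracle for the same problem on instances whose size is bounded in terms of $k$. It works in \emph{rounds}: in each round it writes a list of queries and then receives all the answers. It is \emph{non-adaptive} if it has one round.

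Building on Chudnovsky's structure theorem~\cite{chud}, Thomass\'e, Trotignon and Vu\v{s}kovi\'c~\cite{ttv} solved the problem in bull-free graphs in time $2^{O(k^5)}n^9$ and gave a Turing-kernel with $O(k^5)$ vertices. Perret du Cray and Sau~\cite{ps} lowered these bounds to $2^{O(k^2)}n^7$ and $O(k^2)$, the best we know of. Both kernels treat the blocks of a decomposition one after the other. In Section~\ref{sec:dec}, we recall the part of this work that we use.

\medskip
In Section~\ref{sec:basic}, we turn the hard basic blocks into unweighted triangle-free graphs while multiplying $\alpha$ by at most a constant. These blocks are defined by a vertex partition that the algorithm is not given, and their recognition is left open in~\cite{ttv}. We recover enough of the partition for our purpose.

\medskip
In Section~\ref{sec:kernel}, we obtain a Turing-kernel with $\lceil\log_2k\rceil$ rounds, whose queries are unweighted triangle-free graphs with parameter $O(k)$, with $O(k^2/\log k)$ vertices and $O(k^3)$ bits (Theorem~\ref{th:kernel}). A running time of $2^{O(k\log k)}n^{O(1)}$ follows. This running time, and the same size for queries that are weighted trigraphs, could also be extracted from the proof in~\cite{ps} with the Ramsey bound of~\cite{aks}. The reduction says more: \emph{every} algorithm or Turing-kernel for triangle-free graphs extends to weighted bull-free graphs, at the cost of a constant factor in $k$.

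\medskip
In Section~\ref{sec:one}, we prove a general lower bound for non-adaptive Turing-kernels. The closest result we know is due to Burjons and Rossmanith~\cite{br}. It concerns kernels that output the conjunction of the answers (for OR-compositional problems) or their disjunction (for AND-compositional problems). We allow any polynomial-time use of the answers.

\medskip
In Section~\ref{sec:lower}, we apply this bound twice, assuming NP $\not\subseteq$ coNP/poly. It is asked in~\cite{ttv} whether the bull-free problem can be reduced to polynomially many independent kernels of polynomial size. The answer is no (Theorem~\ref{th:adapt}). Adaptive and non-adaptive polynomial Turing-kernels had been separated by Witteveen, Bottesch and Torenvliet~\cite{wbt}, with a problem constructed for that purpose. Our proof also gives, for problems in NP, the non-adaptive case of the conjecture of Hermelin et al.~\cite{herm} that WK[1]-hard problems have no polynomial Turing-kernel.

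We then show that non-adaptive Turing-kernels for triangle-free graphs, and in particular ordinary kernels, cannot have size $O(k^{3-\varepsilon})$ bits. If their parameter stays linear, they cannot have $O(k^{2-\varepsilon})$ vertices either (Theorem~\ref{th:size}). So no non-adaptive processing of general triangle-free queries lowers the exponents in Theorem~\ref{th:kernel}.

\medskip
Our lower bounds do not cover adaptive Turing-kernels, and we prove no lower bound on the running time. (The one in~\cite{ps} assumes the Exponential Time Hypothesis, whose refutation has been announced, see~\cite{after}. We do not use that hypothesis.) By Theorem~\ref{th:kernel}, both remaining questions for bull-free graphs reduce to the triangle-free case.

\begin{question}
Does the problem in triangle-free graphs have an adaptive Turing-kernel of $O(k^{3-\varepsilon})$ bits? Can it be solved in time $2^{O(k)}n^{O(1)}$?
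\end{question}

\section{Decomposing bull-free graphs}\label{sec:dec}

\subsection*{Trigraphs}

In a \emph{trigraph} $T$, each pair of distinct vertices is a \emph{strong edge}, a \emph{strong antiedge} or a \emph{switchable pair}. All our trigraphs are \emph{monogamous}: the switchable pairs are pairwise disjoint. A graph is a trigraph with no switchable pair.

Two vertices are \emph{adjacent} unless they form a strong antiedge, and \emph{antiadjacent} unless they form a strong edge. They are \emph{strongly adjacent} if they form a strong edge. A \emph{stable set} is a set of pairwise antiadjacent vertices, and a \emph{triangle} is a set of three pairwise adjacent vertices. In a \emph{strong clique} (\emph{strong stable set}) all pairs are strong edges (strong antiedges). A set is \emph{bipartite} if it is the union of two strong stable sets. Two disjoint sets are \emph{strongly complete} (\emph{strongly anticomplete}) if all pairs between them are strong edges (strong antiedges). We write $N(v)$ for the set of vertices adjacent to $v$, and put $N[S]=S\cup\bigcup_{v\in S}N(v)$ and $N(S)=N[S]\setminus S$.

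A \emph{bull} consists of a triangle $\{u,u',v\}$ and two further, antiadjacent, vertices $x,y$ such that $x$ is adjacent to $u$ and antiadjacent to $u',v$, while $y$ is adjacent to $u'$ and antiadjacent to $u,v$.

An \emph{item} of $T$ is a vertex or a switchable pair. A \emph{weight function} $w$ gives a non-negative integer to each item, so that every switchable pair $ab$ satisfies
$$\max(w(a),w(b))\le w(ab)\le w(a)+w(b).$$
The items of a stable set $S$ are the switchable pairs inside $S$ and the remaining vertices of $S$, and $w(S)$ is the sum of their weights. Equivalently, $w(S)$ is $\sum_{v\in S}w(v)$ minus a penalty $\delta(ab)=w(a)+w(b)-w(ab)$ for each switchable pair $ab$ inside $S$. Note that $0\le\delta(ab)\le\min(w(a),w(b))$. The largest weight of a stable set is denoted by $\alpha(T,w)$ or $\alpha(T)$.

\subsection*{Known results}

The class $\T_1$ consists of the trigraphs whose vertex set has a partition $X,K_1,\dots,K_t$ such that
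\begin{itemize}
\item $X$ contains no triangle;
\item the $K_i$ are strong cliques, pairwise strongly anticomplete;
\item for each $v\notin X$, the set $N(v)\cap X$ is the union of two (possibly empty) strong stable sets that are strongly complete to each other.
\end{itemize}
Exchanging strong edges and strong antiedges gives the class $\overline{\T_1}$. A trigraph is \emph{basic} if it has at most eight vertices or lies in $\T_1\cup\overline{\T_1}$. Induced subtrigraphs of basic trigraphs are basic.

The next statement combines Theorems 2.1, 3.3 and 4.3 and Lemmas 3.1 and 5.5 of~\cite{ttv}, the first of which is due to Chudnovsky. In the notation of~\cite{ttv}, $T'$ is the block $T_Y$, and the new items are its marker vertices and the switchable pair between them.

\begin{theorem}[\cite{chud,ttv}]\label{th:dec}
There is a polynomial-time algorithm that, given an unweighted bull-free trigraph $T$, either correctly reports that $T$ is basic, or outputs a bull-free trigraph $T'$ with fewer vertices. In the second case, all items of $T'$ are items of $T$, except for at most three new ones, and for each new item $e$ the algorithm outputs a basic induced subtrigraph $T_e$ of $T$. For every weight function $w$ on $T$, keeping the old weights and giving each new item $e$ the weight $\alpha(T_e,w)$ defines a weight function $w'$ with $\alpha(T',w')=\alpha(T,w)$.
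\end{theorem}

\begin{lemma}[{\cite[Lemma 5.10]{ttv}}]\label{l:co}
There is a polynomial-time algorithm that, given a weighted trigraph $T$, computes $\alpha(T)$ or correctly reports that $T\notin\overline{\T_1}$.
\end{lemma}

Let $R(3,k)$ be the least $n$ such that every triangle-free graph on $n$ vertices has a stable set of size $k$. It is elementary that $R(3,k)\le k^2$ and $R(3,3)=6$.

\begin{theorem}[Ajtai, Koml\'os and Szemer\'edi~\cite{aks}]\label{th:aks}
$R(3,k)=O(k^2/\log k)$.
\end{theorem}

\begin{theorem}[Erd\H{o}s~\cite{erdos}]\label{th:erdos}
For every $n\ge2$, there is a triangle-free graph $G$ on $n$ vertices with $\alpha(G)=O(\sqrt n\log n)$.
\end{theorem}

\section{From basic trigraphs to triangle-free graphs}\label{sec:basic}

We destroy triangles by stretching vertices into paths, a standard relative of Poljak's subdivision of edges~\cite{poljak}.

\begin{lemma}\label{l:split}
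Suppose we are given a graph $G$, a set $Z$ such that $G\setminus Z$ is triangle-free, and for each $z\in Z$ a partition of $N(z)\setminus Z$ into $c_z$ possibly empty stable sets. Then we can build in polynomial time a triangle-free graph $G'$ with $\alpha(G')=\alpha(G)+\sum_{z\in Z}(c_z+1)$.
\end{lemma}

\begin{proof}
Replace each $z\in Z$ by a path on $2c_z+3$ vertices. Call its vertices in odd position \emph{ports}, and name them $z^-,z^+,z^1,\dots,z^{c_z}$. Join $z^i$ to the $i$th stable set of the partition. Replace each edge $yz$ inside $Z$ by $y^-z^+$, choosing the order arbitrarily.

The ports $z^i$ and the path vertices that are not ports have stable neighborhoods. Once they are removed, what is left is the disjoint union of $G\setminus Z$ and a bipartite graph. So $G'$ is triangle-free. A stable set has at most $c_z+1$ vertices on the path of $z$ unless it contains all $c_z+2$ ports, and the $c_z+1$ other vertices of the path have no neighbor outside it. The formula follows, with ``all ports of $z$'' playing the role of $z$.
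\end{proof}

For the rest of the section, $T$ is a weighted bull-free trigraph in $\T_1$. We fix a partition $X,K_1,\dots,K_t$ as in the definition, with all $K_i$ non-empty. It is used only in the analysis.

Let $U$ be a strong clique with $1\le|U|\le5$. Let $C(U)$ be the set of vertices strongly complete to $U$. Let $K(U)$ consist of $U$ and of the vertices of $C(U)$ that are strongly adjacent to all other vertices of $C(U)$. This is a strong clique. The \emph{core} defined by $U$ is the set of all $v\in K(U)\setminus U$ such that every vertex of $N[v]$ has at least three neighbors in $K(U)$. All cores can be listed in polynomial time.

\begin{lemma}\label{l:core}
If $|K_i|\ge10$, then some core contains all but at most nine vertices of $K_i$.
\end{lemma}

\begin{proof}
Choose a minimal non-empty $U\subseteq K_i$ such that every vertex of $X$ strongly complete to $U$ is strongly complete to $K_i$. Suppose that $|U|\ge6$. By minimality, for each $u\in U$ some $x_u\in X$ is strongly complete to $U\setminus\{u\}$ and antiadjacent to $u$. These vertices are distinct and $X$ has no triangle, so three of them, say $x_a,x_b,x_c$, form a stable set. Then $\{x_a,b,c,x_b,x_c\}$ is a bull. Hence $|U|\le5$. Since $C(U)\subseteq K_i\cup X$, the choice of $U$ gives $K_i\subseteq K(U)$.

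Call $x\in X$ \emph{light} if it has one or two neighbors in $K_i$. A vertex of $K_i\setminus U$ with no light neighbor lies in the core defined by $U$. Two light vertices with incomparable neighborhoods in $K_i$ are strongly adjacent: otherwise they form a bull with a private neighbor of each and a vertex of $K_i$ adjacent to neither. As $X$ has no triangle, at most two of these neighborhoods are maximal under inclusion. So at most four vertices of $K_i$ have a light neighbor.
\end{proof}

\begin{lemma}\label{l:family}
In polynomial time, one can find a family $\mathcal Q$ of non-empty, pairwise disjoint and strongly anticomplete cores, with union $D$, such that $|K_i\setminus D|\le11$ for every $i$, and each $Q\in\mathcal Q$ satisfies $N[Q]\subseteq N[K_i]$ for some $i$.
\end{lemma}

\begin{proof}
We consider only cores of size at least three. Let $Q$ be one, defined by $U$. The strong clique $K(U)$ has at most two vertices in $X$, and its other vertices lie in a single $K_i$. We say that $Q$ \emph{belongs} to $K_i$. Then $Q$ meets $K_i$. Every vertex of $N[Q]$ has three neighbors in $K(U)$, hence one in $K_i$, so $N[Q]\subseteq N[K_i]$.

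Let $Q'$ belong to $K_j$. If $i=j$, then $Q'$ meets $N[Q]$. Conversely, suppose that $v\in Q'\cap N[Q]$. Then $v\in N[K_i]$, so $K_i$ meets $N[v]\subseteq N[K_j]$, and $i=j$. We can therefore test whether two cores belong to the same clique, and we put a largest core of each class in $\mathcal Q$. If $|K_i|\ge12$, then by Lemma~\ref{l:core} the core chosen for $K_i$ has at least $|K_i|-9$ vertices, and at most two of them are outside $K_i$.
\end{proof}

Fix such $\mathcal Q$ and $D$. Call a set $S$ \emph{tame} if there are a vertex $p$ and a set $F$ of at most $11$ vertices such that $(S\setminus F)\cap N(p)$ and $(S\setminus F)\setminus N(p)$ are both bipartite. In polynomial time we can test whether $S$ is tame and, if so, partition it into $15$ strong stable sets.

\begin{lemma}\label{l:tame}
Every subset of $N[K_i]\setminus D$ is tame.
\end{lemma}

\begin{proof}
Take a minimal non-empty set $P\subseteq K_i$ whose neighborhoods cover $N(K_i)$. If $P$ has three distinct vertices, each has a neighbor in $X$ adjacent to no other vertex of $P$. Two of these three neighbors are antiadjacent, which gives a bull. So $|P|\le2$, and we may take any $p\in P$ and $F=K_i\setminus D$.
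\end{proof}

We next measure what a core can add to a stable set. Let $Q\in\mathcal Q$ be defined by $U$, and let $M_Q=\max_{v\in Q}w(v)$. For $v\in Q$ and $x\in N(Q)$, let $c(v,x)$ be $w(v)$, $w(v)-\delta(vx)$ or $0$, according as $vx$ is a strong antiedge, a switchable pair or a strong edge. For a stable set $J\subseteq N(Q)$, put
$$\gamma_Q(J)=\max_{v\in Q}\ \min_{x\in J}c(v,x),\qquad\text{with }\gamma_Q(\emptyset)=M_Q.$$
The cores of $\mathcal Q$ are pairwise strongly anticomplete strong cliques, and $T$ is monogamous. Hence
\begin{equation}\label{eq:gain}
\alpha(T)=\max_I\Big(w(I)+\sum_{Q\in\mathcal Q}\gamma_Q(I\cap N(Q))\Big),
\end{equation}
where $I$ ranges over the stable sets of $T\setminus D$.

\begin{lemma}\label{l:gain}
Let $J\subseteq N(Q)$ be a non-empty stable set. If some vertex of $U$ is strongly adjacent to no vertex of $J$, then $\gamma_Q(J)=\min_{x\in J}\gamma_Q(\{x\})$. Otherwise, $\gamma_Q(J)=0$.
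\end{lemma}

\begin{proof}
If a vertex of $J$ is strongly complete to $Q$, then $\gamma_Q(J)$ and the minimum are both $0$. So we may assume that $J$ is disjoint from $U\cup C(U)$.

Suppose that $u\in U$ is antiadjacent to all of $J$. If $c(v,x)<c(v,y)$, then $v$ is adjacent to $x$ and antiadjacent to $y$. So if $x,y\in J$ and $v,v'\in Q$ satisfy $c(v,x)<c(v,y)$ and $c(v',y)<c(v',x)$, then $\{v,v',u,x,y\}$ is a bull. It follows that one of the functions $c(\cdot,x)$, $x\in J$, is pointwise smallest. This proves the first assertion.

Suppose now that $\gamma_Q(J)>0$. Then some $v\in Q$ is antiadjacent to all of $J$. For $x\in J$, let $U_x\subsetneq U$ be the set of vertices of $U$ strongly adjacent to $x$. If $u\in U_x\setminus U_y$ and $u'\in U_y\setminus U_x$, then $\{u,u',v,x,y\}$ is a bull. So the sets $U_x$ form a chain, and some vertex of $U$ is in none of them. This proves the second assertion.
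\end{proof}

\begin{theorem}\label{th:basic}
There is a polynomial-time algorithm that does the following.
\begin{description}
\item[Input:] A weighted bull-free trigraph $T\in\T_1$, with weights in unary. No partition is given.
\item[Output:] A triangle-free graph $G$ and an integer $\ell$ with $0\le\ell\le608\,\alpha(T)$ and $\alpha(G)=\alpha(T)+\ell$.
\end{description}
\end{theorem}

\begin{proof}
Compute $\mathcal Q$ and $D$, and build a graph $G_1$ as follows. Replace each $x\notin D$ by $w(x)$ pairwise non-adjacent \emph{copies}. Between the copies of $x$ and those of $y$, put all edges if $xy$ is a strong edge, and a matching of size $\delta(xy)$ if $xy$ is a switchable pair. For a stable set $I$ of $T\setminus D$, the largest stable set among the copies of its vertices has size $w(I)$.

For each $Q\in\mathcal Q$, defined by $U$, add vertices $z_{u,j}$ for $u\in U$ and $j\in[M_Q]$. Join $z_{u,j}$ to $z_{u',j'}$ when $u\ne u'$. Join $z_{u,j}$ to all copies of $x\in N(Q)$ when $xu$ is a strong edge or $\gamma_Q(\{x\})<j$. By Lemma~\ref{l:gain}, a stable set of copies that represents exactly the vertices of $I$ can be extended by $\gamma_Q(I\cap N(Q))$ of these new vertices, and by no more. So $\alpha(G_1)=\alpha(T)$ by~\eqref{eq:gain}.

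Let $Z$ initially be the set of all vertices $z_{u,j}$, over all cores. It has size at most $5\sum_QM_Q\le5\alpha(T)$. Call a copy of $x$ \emph{good} if $N(x)\setminus D$ is tame. While $G_1\setminus Z$ has a triangle, add the good vertices of that triangle to $Z$. Each such triangle contains a copy of a vertex of $\bigcup_iK_i\setminus D$, and these copies are good by Lemma~\ref{l:tame}. Their number is at most $11\sum_i\max_{v\in K_i}w(v)\le11\alpha(T)$. So the process stops with $|Z|\le38\alpha(T)$.

For $Q\in\mathcal Q$, the set $N(Q)$ is disjoint from $D$, so it is tame by Lemmas~\ref{l:family} and~\ref{l:tame}. Hence, for every $z\in Z$, we can partition the neighborhood of $z$ in $G_1\setminus Z$ into $15$ stable sets. Lemma~\ref{l:split} gives $G$, with $\ell=16|Z|$.
\end{proof}

\section{A Turing-kernel with few rounds}\label{sec:kernel}

A \emph{$k$-small query} is a question ``is $\alpha(G)\ge k'$?'' where $k'\le609k$ and $G$ is an unweighted triangle-free graph with fewer than $R(3,609k)$ vertices and maximum degree less than $609k$. By Theorem~\ref{th:aks}, such a graph has $O(k^2/\log k)$ vertices and $O(k^3/\log k)$ edges, so the query takes $O(k^3)$ bits.

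\begin{lemma}\label{l:round}
Given a basic bull-free trigraph $T$ with weights at most $k$, one can compute $\min(\alpha(T),k)$ in polynomial time with one round of $k$-small queries.
\end{lemma}

\begin{proof}
If $T$ has at most eight vertices, or Lemma~\ref{l:co} returns $\alpha(T)$, no query is needed. Otherwise $T\in\T_1$, and we compute $G$ and $\ell$ by Theorem~\ref{th:basic}. If $\alpha(T)<k$, then $\ell\le608k$ and $\alpha(G)<609k$. Since neighborhoods in $G$ are stable, the queries ``is $\alpha(G)\ge\ell+j$?'' for $j\in[k]$ are then all $k$-small. So we ask these queries if they are all $k$-small, and return $k$ otherwise.
\end{proof}

The weights in a block depend on the values of earlier blocks. To treat all blocks at once, we compute these values up to a cap that doubles in each round.

\begin{theorem}\label{th:kernel}
There is an oracle algorithm that does the following.
\begin{description}
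\item[Input:] A weighted bull-free trigraph $T$ and an integer $k\ge2$.
\item[Output:] $\min(\alpha(T),k)$.
\item[Queries:] At most $\lceil\log_2k\rceil$ rounds of unweighted triangle-free instances with parameter $O(k)$, with $O(k^2/\log k)$ vertices and $O(k^3)$ bits.
\item[Running time:] Polynomial in the input length and $k$.
\end{description}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:dec} repeatedly, without computing any weight. We obtain basic bull-free trigraphs $H_1,\dots,H_r$, with $r\le3|V(T)|+1$ and $\alpha(H_r)=\alpha(T)$. The weight of each item of $H_i$ is either an input weight or $\alpha(H_j)$ for a known $j<i$.

For $h=1,2,4,\dots,2^{\lceil\log_2k\rceil}$, we compute all the numbers $\min(\alpha(H_i),h)$. For $h=1$ no query is needed, because $\alpha(H_i)\ge1$ exactly when some item of $H_i$ has positive weight.

Write $w_h=\min(w,h)$, which is again a weight function. We claim that every non-empty weighted trigraph $(H,w)$ satisfies
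\begin{equation}\label{eq:double}
\min(\alpha(H,w),2h)=\min\Big(\max_e\big(w_{2h}(e)+\alpha(H\setminus N[e],w_h)\big),\ 2h\Big),
\end{equation}
where $e$ ranges over the items. The right side is at most the left, since $e$ can be added to any stable set of $H\setminus N[e]$. Conversely, let $S$ be a non-empty stable set of maximum weight and $e$ its heaviest item. The other items of $S$ lie in $H\setminus N[e]$. If they all have weight at most $h$, the term of $e$ is at least $\min(w(S),2h)$. Otherwise both its summands are at least $h$. This proves~\eqref{eq:double}.

Suppose that all the numbers $\min(\alpha(H_i),h)$ are known. Then $w_h$ is known on every $H_i$. By Lemma~\ref{l:round}, a single round of $2h$-small queries gives $\min(\alpha(H_i\setminus N[e],w_h),2h)$ for all $i$ and $e$. We then evaluate~\eqref{eq:double} for $i=1,\dots,r$ in this order, with no further query: the values $w_{2h}(e)$ needed for $H_i$ come from the input or from earlier indices.
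\end{proof}

\begin{corollary}
{\sc weighted independent set} can be solved in time $2^{O(k\log k)}n^{O(1)}$ in bull-free graphs. If the answer is no, a stable set of maximum weight can be found within the same bound.
\end{corollary}

\begin{proof}
Answer each query by trying all sets of the requested size $O(k)$ among its $O(k^2)$ vertices. If $\alpha(G)<k$, we learn $\alpha(G)$ exactly, and we can delete vertices for as long as this value is preserved. What remains is an optimal stable set.
\end{proof}

\section{Non-adaptive queries}\label{sec:one}

In this section all objects are indexed by an integer $s$, and ``polynomial'' means polynomial in $s$. A \emph{verifier} is a nondeterministic circuit of polynomial size. Given $g:\{0,1\}^s\to\{0,1\}$ and an integer $t$, define a function $F$ on matrices $\mathbf x=(x_{ij})_{i\in[s],j\in[t]}$ with entries in $\{0,1\}^s$ by
$$F(\mathbf x)=g(b_1,\dots,b_s),\qquad\text{where } b_i=\bigvee_{j\in[t]}g(x_{ij}).$$
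Two rounds of short queries to $g$ compute $F$. We show that one round suffices only if $g^{-1}(0)$ has a verifier.

The proof combines two known ideas. As in the compression lower bounds of Fortnow and Santhanam~\cite{fs} and Drucker~\cite{drucker}, we hide an instance among many others. As in the work of Feigenbaum and Fortnow~\cite{ff} and Bogdanov and Trevisan~\cite{bt}, we control the negative answers to random queries by knowing how often a reference distribution gives a positive one. The first lemma is in the spirit of the sampling lemma of Nisan and Zuckerman~\cite{nz}.

For $\omega\in\{0,1\}^{s\times t}$ and $J=(j_1,\dots,j_s)\in[t]^s$, write $\omega_J=(\omega_{1j_1},\dots,\omega_{sj_s})$.

\begin{lemma}\label{l:chi}
Let $q$ be a function on $\{0,1\}^{s\times t}$ with at most $2^m$ values, where $m\ge1$ and $ms\le t$. Let $\nu$ be the distribution of $q(\omega)$ for uniform $\omega$, and $\mu_{J,b}$ its distribution conditioned on $\omega_J=b$. For independent uniform $J\in[t]^s$ and $b\in\{0,1\}^s$,
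$$\E\sum_y\frac{\mu_{J,b}(y)^2}{\nu(y)}\le4,$$
where $y$ ranges over the values of $q$.
\end{lemma}

\begin{proof}
Choose $\omega$ uniformly, and then $\omega'$ uniformly subject to $q(\omega')=q(\omega)$. Put $\rho_i=\frac1t\sum_j(-1)^{\omega_{ij}+\omega'_{ij}}$ and $\rho=\sum_i\rho_i$. Since $\mu_{J,b}(y)=2^s\nu(y)\Pr(\omega_J=b\mid q(\omega)=y)$, the expectation in the statement equals
$$2^s\Pr(\omega_J=\omega'_J)=\E\prod_i(1+\rho_i)\le\E e^\rho.$$
Let $\E_0$ denote expectation for independent uniform $\omega,\omega'$. With respect to that measure, our pair has density $\phi=\mathbf 1[q(\omega)=q(\omega')]/\nu(q(\omega))$, and $\E_0\phi^2$ is the number of values of $q$. By the inequalities of Jensen and Cauchy--Schwarz,
$$(\E e^\rho)^{2m}\le(\E_0\,\phi e^{m\rho})^2\le2^m\,\E_0e^{2m\rho}=2^m\cosh(2m/t)^{st}\le2^me^{2m^2s/t}.$$
So $\E e^\rho\le\sqrt2\,e<4$.
\end{proof}

Let $\phi$ map strings of polynomial length to non-negative integers with polynomially many digits. We call $\phi$ \emph{certifiable} if, for every polynomial $p$, some verifier accepts $(x,N)$ when $N\le\phi(x)$ and rejects it when $N>(1+1/p)\phi(x)$. We use the same word for such a function divided by a fixed positive integer with polynomially many digits. The next statement is the set lower bound protocol, with its error reduced and its random bits fixed in the usual way.

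\begin{theorem}[Goldwasser and Sipser~\cite{gs}]\label{th:gs}
For every verifier $V$, the number of strings $u$ such that $V$ accepts $(x,u)$ is a certifiable function of $x$.
\end{theorem}

Certifiable functions are clearly closed under the minimum and maximum of two functions, and under multiplication by a fixed integer or by the indicator of an NP predicate. They are also closed under sums $\sum_y\phi(x,y)$ over strings $y$ of polynomial length. To see this, apply Theorem~\ref{th:gs} to the pairs $(y,N)$ with $N\ge1$ that the verifier for $\phi$ accepts. Finally, if $\phi$ is certifiable and polynomially bounded, then for every real $\theta$ and polynomial $p$, some verifier accepts $x$ when $\phi(x)\ge\theta$ and rejects it when $\phi(x)\le\theta-1/p$.

\begin{theorem}\label{th:one}
Let $L$ be a language in NP, and let $m\ge1$ and $t$ be polynomially bounded with $ms\le t$. Suppose that $F$ is computed by polynomial-size circuits that make one round of queries to $L$, each of fewer than $m$ bits. Then some verifier accepts exactly $g^{-1}(0)$.
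\end{theorem}

\begin{proof}
Call a verifier on $\{0,1\}^s$ \emph{sound} if it accepts only zeros of $g$, and let $\eta=1/(12s)$. We show that for every non-empty $S\subseteq g^{-1}(0)$, some sound verifier accepts at least $\eta|S|$ elements of $S$. The bound on its size will not depend on $S$. Applying this repeatedly to the zeros not yet accepted, we cover $g^{-1}(0)$ with $O(s^2)$ sound verifiers, which proves the theorem.

Let $q_1(\mathbf x),\dots,q_M(\mathbf x)$ be the queries, with $M\ge1$, and put $\Lambda=8M$. A \emph{table} $P$ consists of two strings $x^0_{ij},x^1_{ij}\in\{0,1\}^s$ for each $(i,j)\in[s]\times[t]$. Each $\omega\in\{0,1\}^{s\times t}$ selects from it the matrix $\mathbf x_\omega=(x_{ij}^{\omega_{ij}})$. Given $P$, $J$ and $b$, let $\nu$ be the distribution of $y=(\ell,q_\ell(\mathbf x_\omega))$ for uniform $\ell\in[M]$ and $\omega$, and let $\mu_b$ be its distribution conditioned on $\omega_J=b$. We write $y\in L$ when the second coordinate of $y$ is in $L$. By Theorem~\ref{th:gs} and the closure properties, the function
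$$\Omega(P,J,b)=\sum_y\min\big(\mu_b(y),\Lambda\nu(y)\big)$$
is certifiable. Let $V$ be a verifier that accepts $(P,J,b)$ if $\Omega\ge1-\frac1{4M}$ and rejects it if $\Omega\le1-\frac1{2M}$.

\medskip
\noindent\emph{Step 1: $V$ often accepts tables of zeros.}

Choose $J$ uniformly, and choose $b$ and all entries of $P$ uniformly from $S$, all independently. Let $\chi=\sum_y\mu_b(y)^2/\nu(y)$. Exchanging $x^0_{ij_i}$ with $x^1_{ij_i}$ and flipping $b_i$ changes neither $\nu$ nor $\mu_b$, and the exchange preserves the distribution of $P$. So the mean of $\chi$ over $P$ and $J$ is the same for every $b\in\{0,1\}^s$. By Lemma~\ref{l:chi}, averaged over $\ell$ and $P$, this mean is at most $4$.

The inequality $\mu-\Lambda\nu\le\mu^2/(4\Lambda\nu)$ gives $0\le1-\Omega\le\chi/(4\Lambda)$. Hence $\E(1-\Omega)\le\frac1{8M}$, and by Markov's inequality $V$ accepts with probability at least $1/2$. Write $z_i=x^1_{ij_i}$. We fix $J$ and all entries of $P$ other than $z_1,\dots,z_s$ so that this probability remains at least $1/2$.

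\medskip
\noindent\emph{Step 2: replacing $z_1,\dots,z_s$ by ones of $g$.}

For arbitrary strings $z_1,\dots,z_i$, let $p_i(z_1,\dots,z_i)$ be the probability that $V$ accepts when $z_{i+1},\dots,z_s,b$ are drawn from $S$. So $p_0\ge1/2$. Suppose that we have found $z_1,\dots,z_{i-1}\in g^{-1}(1)$ with $p_{i-1}(z_1,\dots,z_{i-1})\ge\theta$, where $\theta=\frac12-3(i-1)\eta$. Put $p(z)=p_i(z_1,\dots,z_{i-1},z)$. The mean of $p$ on $S$ is at least $\theta$, so at least $\eta|S|$ elements $z\in S$ have $p(z)\ge\theta-\eta$.

By Hoeffding's inequality and a union bound, there is a list of $O(s/\eta^2)$ tuples $(z_{i+1},\dots,z_s,b)$ such that, for every $z\in\{0,1\}^s$, the fraction of the list on which $V$ accepts is within $\eta$ of $p(z)$. Consider the verifier that accepts $z$ when this fraction is at least $\theta-2\eta$. It accepts at least $\eta|S|$ elements of $S$, so we are done if it is sound. If it is not, it accepts some $z_i\in g^{-1}(1)$, and $p(z_i)\ge\theta-3\eta$.

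We may thus assume that all of $z_1,\dots,z_s$ are fixed in $g^{-1}(1)$, and that $V$ accepts $(P,J,b)$ for at least a quarter of the elements $b\in S$. The table $P$, and hence $\nu$, is now fixed. All its other entries are zeros of $g$, so
$$F(\mathbf x_\omega)=g(\omega_J)\quad\text{for every }\omega.$$

\noindent\emph{Step 3: a sound verifier.}

Let $a(\omega)=\{\ell:q_\ell(\mathbf x_\omega)\in L\}$. Consider the sets $a'\subseteq a(\omega)$ such that the circuit for $F$ outputs $0$ on $\mathbf x_\omega$ when exactly the queries in $a'$ are answered yes. Let $A(\omega)$ be the maximum of $1+|a'|$ over these sets, or $0$ if there is none. Since $L$ is in NP, $A$ is certifiable, and so is its mean $\bar A(b)$ conditioned on $\omega_J=b$.

If $F(\mathbf x_\omega)=0$, then $A(\omega)=1+|a(\omega)|$. If $F(\mathbf x_\omega)=1$, then $A(\omega)\le|a(\omega)|$. So $\bar A(b)/M$ equals $\mu_b(L)+1/M$ when $g(b)=0$, and is at most $\mu_b(L)$ when $g(b)=1$. Now set
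$$\Phi(b)=\frac{\bar A(b)}M+\sum_y\min\big(\mu_b(y),\Lambda\nu(y)\big)+\sum_y\max\big(\mu_b(y),\Lambda\nu(y)\mathbf 1[y\in L]\big).$$
This function is certifiable and polynomially bounded. For $y\in L$ the minimum and the maximum add up to $\mu_b(y)+\Lambda\nu(y)$, and for $y\notin L$ the maximum is $\mu_b(y)$. Therefore
$$\Phi(b)=\kappa+\frac{\bar A(b)}M+\sum_{y\notin L}\min\big(\mu_b(y),\Lambda\nu(y)\big),$$
where $\kappa=1+\Lambda\nu(L)$ does not depend on $b$. The last sum lies between $\Omega(P,J,b)-\mu_b(L)$ and $1-\mu_b(L)$.

If $g(b)=1$, it follows that $\Phi(b)\le\kappa+1$. If $g(b)=0$ and $V$ accepts $(P,J,b)$, it follows that $\Phi(b)\ge\kappa+1+\frac1{2M}$. A verifier separating these two cases is sound and accepts at least a quarter of $S$.
\end{proof}

\section{Lower bounds for Turing-kernels}\label{sec:lower}

The bounds of this section hold even if the oracle is replaced by an arbitrary fixed language in NP. We first choose the function $g$.

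For $n\ge3$, take a clique of size four for each of the $8\binom n3$ clauses on three of $n$ variables. Label three of its vertices with the literals of the clause, and call the fourth one \emph{spare}. Join all pairs of vertices with opposite labels. The spare vertices form a maximum stable set. A set of clauses is satisfiable exactly when deleting their spare vertices does not decrease $\alpha$. Now subdivide every edge twice. This adds the number of edges to $\alpha$~\cite{poljak}, whichever original vertices are deleted afterwards. Call the resulting triangle-free graph $\Gamma$, let $[s]$ be its vertex set, and put $h=\alpha(\Gamma)$. Viewing strings as subsets of $[s]$, define
$$g(x)=1\iff\alpha(\Gamma[x])=h.$$
If $g^{-1}(0)$ has a verifier for all large $n$, then so does the set of unsatisfiable 3-CNF formulas, and NP $\subseteq$ coNP/poly.

\subsection*{Adaptivity}

\begin{theorem}\label{th:adapt}
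Unless NP $\subseteq$ coNP/poly, deciding whether $\alpha(G)\ge k$ for an unweighted bull-free graph $G$ has no non-adaptive Turing-kernel of polynomial size.
\end{theorem}

\begin{proof}
Given $\mathbf x$, let $G_i$ be the complete join of $\Gamma[x_{i1}],\dots,\Gamma[x_{it}]$. Then $\alpha(G_i)\le h$, with equality exactly when $b_i=1$. Obtain $G$ from $\Gamma$ by substituting $G_i$ for each vertex $i$. The bull has no non-trivial homogeneous set, so substitution preserves bull-freeness, and $G$ is bull-free. Moreover, $\alpha(G)\ge h^2$ exactly when $\{i:b_i=1\}$ contains a stable set of $\Gamma$ of size $h$, that is, when $F(\mathbf x)=1$.

The parameter $h^2\le s^2$ does not depend on $t$. A non-adaptive polynomial Turing-kernel thus computes $F$ with queries of fewer than $m$ bits, for a polynomial $m$ that does not depend on $t$. Take $t=ms$ and apply Theorem~\ref{th:one}.
\end{proof}

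\begin{corollary}
Unless NP $\subseteq$ coNP/poly, no WK[1]-hard problem in NP has a non-adaptive Turing-kernel of polynomial size.
\end{corollary}

\begin{proof}
The clique problem with parameter $k\log|V(G)|$ is in WK[1]~\cite{herm}, so it has a polynomial parameter transformation to every WK[1]-hard problem. Apply the transformation to the complement of the graph $G$ above. For $t\le2^s$ we have $h^2\log|V(G)|=O(s^3)$, and the same argument applies.
\end{proof}

\subsection*{Size}

Following the approach of Dell and van Melkebeek~\cite{dvm}, we now pack about $q^3$ instances into one whose parameter is nearly linear in $q$. They will sit between two copies of a Ramsey graph. A maximum stable set of that graph provides the expansion needed to select a single instance.

\begin{lemma}\label{l:ramsey}
For every large $q$, there are an integer $d=O(\log^2q)$ and a triangle-free graph $H$, whose vertex set is the disjoint union of $W=[q]\times[q]$ and a set $Y$ of size $O(q\log^4q)$, such that:
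\begin{itemize}
\item[(i)] each \emph{row} $\{a\}\times[q]$ is stable;
\item[(ii)] each vertex of $W$ has exactly $d$ neighbors in $Y$;
\item[(iii)] each stable set $S\subseteq W$ with $|S|\ge2$ satisfies $|N(S)\cap Y|\ge d+|S|/(d+1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the graph of Theorem~\ref{th:erdos} on $N=\lceil q^2\log^5q\rceil$ vertices, and let $Y$ be a maximum stable set. Every stable set $S$ disjoint from $Y$ satisfies $|N(S)\cap Y|\ge|S|$, for otherwise $S\cup(Y\setminus N(S))$ would be a larger stable set.

All degrees are at most $|Y|$, so at most $|Y|^2$ edges leave $Y$. Hence at least $N/2$ vertices outside $Y$ have between $1$ and $d_0=4|Y|^2/N=O(\log^2q)$ neighbors in $Y$. Those with a given neighborhood in $Y$ form a stable set, so there are at most $d_0$ of them. We can therefore keep at least $N/(2d_0^2)\ge2q^2$ vertices whose neighborhoods in $Y$ are distinct and have a common size $d$. Since $R(3,q)\le q^2$, we find $q$ disjoint stable sets of size $q$ among them. These are the rows of $W$, and $H$ is the subgraph induced on $W\cup Y$.

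For $S$ as in (iii), we have $|N(S)\cap Y|-d\ge\max(1,|S|-d)\ge|S|/(d+1)$.
\end{proof}

\begin{lemma}\label{l:pack}
Let $q$ be large and polynomially bounded, and let $t=q^2(q-1)$. There are an integer $k=O(s^2q\log^8q)$ and a polynomial-size circuit that maps each matrix $\mathbf x$ to a triangle-free graph $G$ such that $\alpha(G)\ge k$ exactly when $F(\mathbf x)=1$.
\end{lemma}

\begin{proof}
Hard-wire the graph $H$ of Lemma~\ref{l:ramsey}, and put $\lambda=2s(d+1)$. We first build a weighted graph, in which weights are $1$ unless stated otherwise.

For a set $B$ and an integer $r$, a \emph{$(B,r)$-selector} has vertex set $B\times\{0,\dots,r\}$, and all its vertices have weight $\lambda$. Distinct vertices $(y,j)$ and $(y',j')$ are adjacent when $y=y'$ or $j=j'\ne0$. The vertex $(y,0)$ is \emph{terminal} $y$. If $f$ terminals are forbidden, the largest weight of a stable set of the selector is $\lambda|B|-\lambda\max(0,f-r)$.

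Fix $i\in[s]$. Index the $t$ strings $x_{ij}$ as $x_{abc}$, with $a\in[q]\setminus\{1\}$ and $b,c\in[q]$, and put $x_{1bc}=[s]$. \emph{Block $i$} consists of the following.
\begin{itemize}
\item For each $p\in W$, two \emph{cells} $p^-$ and $p^+$, where $p^\pm$ is a stable set $\{p^\pm_u:u\in[s]\}$. Two cells of the same sign are completely joined when the corresponding vertices are adjacent in $H$.
\item An edge between $(a,b)^-_u$ and $(a,c)^+_v$ whenever $uv\in E(\Gamma)$ or $u=v\notin x_{abc}$.
\item For each $u\in[s]$, a vertex $m_u$ adjacent to all $p^-_u$ and $p^+_u$.
\item For each sign, a $(Y,d)$-selector. Its terminal $y$ is completely joined to the cells of that sign that correspond to neighbors of $y$ in $H$.
\item A $([q],1)$-selector. Its terminal $a$ is completely joined to the cells of both signs in row $a$.
\end{itemize}
The union of the cells is triangle-free. Indeed, $H$ is triangle-free, so a triangle would use both signs. It would then lie in a single row, where vertices of the same sign are non-adjacent.

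Put $\beta=\lambda(2|Y|+q)+s$. We claim that a stable set of the block has weight at most $\beta$, unless it meets exactly two cells and these have the form $(a,b)^-$ and $(a,c)^+$. If it meets at most one cell, it has at most $s$ vertices outside the selectors, and the claim holds. Otherwise, let $\sigma$ be the larger of the numbers of negative and positive cells that it meets. It has at most $s+2s\sigma$ vertices outside the selectors. If $\sigma\ge2$, then by (iii) one $(Y,d)$-selector loses at least $\lambda\sigma/(d+1)=2s\sigma$. If $\sigma=1$ and the two cells lie in different rows, the last selector loses $\lambda\ge2s$. This proves the claim.

Next, the largest weight of a stable set meeting no cell other than $(a,b)^-$ and $(a,c)^+$ is $\beta+\alpha(\Gamma[x_{abc}])$. Indeed, by (ii) the selectors lose nothing. The path $(a,b)^-_u,m_u,(a,c)^+_u$ can always contribute $1$ through $m_u$, and it contributes $2$ only if both its ends are taken. The sets of indices $u$ for which both ends can be taken simultaneously are exactly the stable sets of $\Gamma[x_{abc}]$.

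Thus the optimum in block $i$ is $\beta+h$, and it can be reached without the cells of row $1$ exactly when $b_i=1$. Take the $s$ blocks and one copy of $\Gamma$, and completely join its vertex $i$ to the cells of row $1$ in block $i$. The resulting graph has a stable set of weight at least $s(\beta+h)+h$ exactly when $F(\mathbf x)=1$.

Finally, replace each vertex of weight $\lambda$ by $\lambda$ non-adjacent twins, and apply Lemma~\ref{l:split} to the set $Z$ of all vertices outside the cells. For the $s^2$ vertices $m_u$ we take $c_z=2q$, with one class for each row and sign. For every other $z\in Z$ we can take $c_z=2$, with one class for each sign, because rows and neighborhoods in $H$ are stable. The number of these other vertices is
$$s+s\lambda\big(2|Y|(d+1)+2q\big)=O(s^2q\log^8q).$$
So $k=s(\beta+h)+h+\sum_z(c_z+1)$ has the required order.
\end{proof}

\begin{theorem}\label{th:size}
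Let $0<\varepsilon<1$. Unless NP $\subseteq$ coNP/poly, deciding whether $\alpha(G)\ge k$ for an unweighted triangle-free graph $G$ has no non-adaptive Turing-kernel with queries of $O(k^{3-\varepsilon})$ bits. Nor does it have one whose queries are triangle-free graphs with $O(k^{2-\varepsilon})$ vertices and parameter $O(k)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l:pack} with $q=s^{\lceil8/\varepsilon\rceil}$. A kernel of the first kind computes $F$ with queries of fewer than $m$ bits, where
$$ms=O(s^7q^{3-\varepsilon}\log^{24}q)=o(q^3).$$
So $ms\le t$ for large $s$, and Theorem~\ref{th:one} gives NP $\subseteq$ coNP/poly.

In a kernel of the second kind, a query whose maximum degree is at least its parameter has answer yes and need not be asked. Every other query has $O(k^{3-\varepsilon})$ edges and can be written with $O(k^{3-\varepsilon/2})$ bits, so the first assertion applies.
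\end{proof}

\end{document}
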